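\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title{Depleted critical heights are moduli heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\hcrit}{\hat{h}_{\mathrm{crit}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
Ingram proved that the critical height of a non-Latt\`es rational function is commensurate with its height in moduli space. We show that one critical orbit may be discarded for each attracting or indifferent cycle of bounded period and nonzero multiplier, at the cost of the height of that multiplier. The same holds for arbitrary nonzero multipliers outside a proper closed set. In particular, Ingram's conjecture on the depleted critical height on $\Per_n(\lambda)$ holds for all but finitely many $\lambda$, and we show that exceptions occur in every degree at least three. We also prove a version which is uniform in the period.
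\end{abstract}
\maketitle

Let $\M_d$ be the moduli space of rational functions of degree $d\geq 2$, and let $h_{\M_d}\geq 0$ be an ample Weil height on it. For $f\in\Qbar(z)$ with canonical height $\hat h_f$, the \emph{critical height} is
\[\hcrit(f)=\sum_{c\in\Crit(f)}m_c\hat h_f(c),\]
where $m_c$ is the multiplicity of the critical point $c$. Confirming a conjecture of Silverman~\cite{barbados}, Ingram~\cite[Theorem~1]{hcrit} showed that
\begin{equation}\label{eq:ingram}
\hcrit\asymp h_{\M_d}
\end{equation}
away from the Latt\`es maps. Here $\asymp$ allows both multiplicative and additive constants, and ``Latt\`es'' will always mean ``flexible Latt\`es.'' Gauthier, Okuyama, and Vigny~\cite{gov} later gave a quantitative form of~\eqref{eq:ingram}, and Gauthier, Taflin, and Vigny~\cite{gtv} proved an analogue on a Zariski open set in higher dimension. All of these results use every critical orbit.

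Over $\CC$, however, the Fatou--Shishikura inequality says that $k$ non-repelling cycles with nonzero multipliers occupy $k$ infinite critical orbits. This suggests that the remaining orbits should already control the height. Define the \emph{$k$-depleted critical height} by discarding the $k$ largest contributions,
\[\hcrit^{(k)}(f)=\min_{\substack{S\subseteq\Crit(f)\\ \#S\leq k}}\ \sum_{c\in\Crit(f)\setminus S}m_c\hat h_f(c).\]
This notion is Ingram's (see~\cite{per}). He counts the discarded points with multiplicity, so his function lies between ours and $\hcrit$, and our estimates apply to it as well.

Given $\bn=(n_1,\dots,n_k)$ and $\bl=(\lambda_1,\dots,\lambda_k)\in\Gm^k(\Qbar)$, let $\Per_\bn(\bl)\subseteq\M_d$ be the set of maps having $k$ distinct cycles with exact periods $n_j$ and multipliers $\lambda_j$. Put $h(\bl)=\sum h(\lambda_j)$, and fix an embedding $\Qbar\subseteq\CC$. There is one evident obstruction to a lower bound for $\hcrit^{(k)}$ on $\Per_\bn(\bl)$. Call $\bl$ \emph{exceptional}, for $d$ and $\bn$, if $\Per_\bn(\bl)$ contains a non-isotrivial family of non-Latt\`es maps, parametrized by an irreducible curve over $\Qbar$, whose generic member has at most $k$ critical points of infinite orbit. Along such a family $\hcrit^{(k)}$ vanishes and $h_{\M_d}$ is unbounded. Our main result is that this obstruction is the only one, and that it is rare.

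\begin{theorem}\label{th:main}
Fix $d\geq 2$, $k\geq 0$, and $\bn=(n_1,\dots,n_k)$.
\begin{enumerate}
\item[(i)] There is a constant $C>0$ such that
\[C^{-1}h_{\M_d}(f)-C\leq \hcrit^{(k)}(f)+h(\bl)\leq Ch_{\M_d}(f)+C\]
for all non-exceptional $\bl$ and all non-Latt\`es $f\in\Per_\bn(\bl)$.
\item[(ii)] The exceptional $\bl$ form a constructible subset of $\Gm^k$ which is not Zariski dense, and which contains no point with $|\lambda_j|\leq 1$ for all $j$.
\end{enumerate}
\end{theorem}

The case $k=0$ is~\eqref{eq:ingram}, which the proof does not assume. Since roots of unity have height zero, parabolic cycles allow us to discard critical orbits at no cost.

\begin{corollary}\label{cor:parabolic}
Fix $d\geq 2$ and $k,n\geq 1$. On the set of maps having $k$ distinct parabolic cycles of period at most $n$, we have $\hcrit^{(k)}\asymp h_{\M_d}$. In particular, the maps in this set with at most $k$ critical points of infinite orbit have bounded height.
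\end{corollary}

The last assertion extends the height bound of~\cite{bijl} for post-critically finite maps. Epstein asked for it in the case of polynomials with a parabolic fixed point. Ingram~\cite{per} answered that question by proving the case $k=1$ of the inequality in Theorem~\ref{th:main}, with no exceptions, for polynomials. He also treated fixed points of quadratic rational functions (see also~\cite{dwy}), and conjectured that
\begin{equation}\label{eq:conj}
\hcrit^{(1)}\asymp h_{\M_d}\quad\text{on the non-Latt\`es part of }\Per_n(\lambda)
\end{equation}
for all $d$, $n$, and $\lambda\neq 0$. This turns out to be nearly true.

\begin{theorem}\label{th:conj}
For each $d\geq 2$ and $n\geq 1$, the relation~\eqref{eq:conj} holds for all but finitely many $\lambda\in\Qbar^\times$, and for every $\lambda$ with a Galois conjugate in the closed unit disk. For every $d\geq 3$, it fails when $n=1$ and $\lambda=d/(d-1)$, under either convention for multiplicities.
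\end{theorem}

Here is an outline of the proof of Theorem~\ref{th:main}. On a family $W$ of dimension $q$, the multipliers and the $N$th iterates of the retained critical points define a nef class $A_N$. A height inequality follows from Siu's criterion once $A_N^q$ stays away from zero, and we establish this by induction on $q$. If a retained critical point is not preperiodic on $W$, then it becomes periodic along some divisor $D$. The resulting cycle is super-attracting, so successive returns of the critical point agree to ever higher order along $D$. This gives
\[j\,(A_N^{q-1}\cdot D)\leq C_j\,A_N^q+C\]
for every $j$, with $C$ independent of $j$. Taking $j$ large carries positivity from $D$ to $W$. The induction can fail only by producing an exceptional family, and the Fatou--Shishikura inequality excludes these when the cycles are non-repelling.

The device of following an attracted critical orbit until it overcomes a fixed error term comes from~\cite{hcrit}, where it is used place by place. The passage from intersection numbers to heights is as in~\cite{dgh, gtv, yz}. The closest precedent for the induction is the recent non-degeneracy criterion of Ji and Xie~\cite[Theorem~1.3 and Lemma~9.1]{jx}, whose proof also restricts to hypersurfaces on which a marked point is preperiodic. They treat arbitrary marked points, using a mixed Hodge--Riemann relation. For critical points the elementary inequality above suffices.

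The constants in Theorem~\ref{th:main} depend on the periods. For long cycles a different argument, based on Green's functions, shows that $k$ cycles with multipliers of small height prevent any one critical point from carrying much more than $1/k$ of the critical height. There are no exceptional multipliers here.

\begin{theorem}\label{th:long}
For each $d\geq 2$ there is a constant $C$ with the following property. Let $k\geq 1$ and $f\in\Per_\bn(\bl)$, and put $N=n_1+\cdots+n_k$. Then every critical point $c$ of $f$ satisfies
\[k\,m_c\hat h_f(c)\leq \hcrit(f)+\sum_{j=1}^k\frac{h(\lambda_j)}{n_j}+Ck\,\frac{N^{3/4}\log(2N)}{\min_j n_j}\bigl(h_{\M_d}(f)+1\bigr).\]
\end{theorem}

\begin{corollary}\label{cor:uniform}
There are constants $n_0$ and $C$, depending only on $d$, with the following property. Let $1\leq k\leq 2d-1$, let $n\leq n_j\leq 2n$ for all $j$, and suppose either that $n\geq n_0$ or that $|\lambda_j|\leq 1$ for all $j$. Then every non-Latt\`es $f\in\Per_\bn(\bl)$ satisfies
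\[h_{\M_d}(f)\leq C\left(\hcrit^{(k-1)}(f)+\frac{h(\bl)}{n}+1\right).\]
\end{corollary}

When $k=2d-1$ the depleted height here vanishes, and a constructible set of bounded height is finite. So for $n\geq n_0$, the multipliers of \emph{any} $2d-1$ non-super-attracting cycles of period $n$ determine a non-Latt\`es class in $\M_d(\Qbar)$ up to finitely many choices. McMullen's finiteness theorem~\cite{mcmullen} and its refinement in~\cite{gov} use all cycles of the periods concerned.

One would like Theorem~\ref{th:main} itself to be uniform in the periods. Corollary~\ref{cor:uniform} falls short of this by one critical orbit, and by requiring comparable periods.

Section~\ref{sec:intersections} carries out the induction, and Section~\ref{sec:heights} deduces Theorem~\ref{th:main}. Section~\ref{sec:long} concerns long cycles, and Section~\ref{sec:newton} gives the counterexample in Theorem~\ref{th:conj}.

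\section{Estimates for intersection numbers}\label{sec:intersections}

Let $\Hom_d\subseteq\PP^{2d+1}$ be the space of rational functions of degree $d$, with its Weil height $h_{\Hom_d}$. A \emph{marked family} will be an irreducible quasi-projective variety $W/\Qbar$ with morphisms
\[f:W\to\Hom_d,\qquad c_1,\dots,c_r:W\to\PP^1,\qquad \bl:W\to\Gm^k,\]
such that each $c_i(w)$ is a critical point of $f_w$, and such that $W\to\M_d$ has finite fibres. In this section $\bl$ need not consist of multipliers. Every irreducible locally closed subvariety of $W$ is again a marked family. We say that $c_i$ is \emph{periodic} or \emph{preperiodic on $W$} if the corresponding orbit relation holds identically.

Let $q=\dim W$, and fix a projective closure $\overline W$, with hyperplane class $H$ and Weil height $h_W\geq 0$. We use $\QQ$-divisor classes on smooth projective varieties mapping birationally onto $\overline W$, identifying a class with its pull-backs to higher models. Write $A\leq B$ if $B-A$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. Such an inequality may be intersected with any $q-1$ nef classes. Since $H$ is big, every class is bounded above by a multiple of $H$. For a morphism $a:W\to\PP^1$, let $[a]$ be the class of $a^*\mathcal O(1)$ on a model to which $a$ extends. This class is nef, and $[a]\geq 0$.

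We begin with the geometric form of a standard estimate of Call and Silverman~\cite{cs}.

\begin{lemma}\label{lem:cs}
There is a constant $C$ such that, for all $a:W\to\PP^1$ and $N\geq 0$,
\[-CH\leq d^{-N}[f^N(a)]-[a]\leq CH.\]
\end{lemma}

\begin{proof}
Work on a model to which $a$, $f(a)$, and the map $f:W\to\PP^{2d+1}$ extend, and let $B=f^*\mathcal O(1)$. Locally, write $f=[F_0:F_1]$ and $a=[a_0:a_1]$, where the coefficients of $(F_0,F_1)$ have no common zero, and neither do $a_0$ and $a_1$. Then
\[[f(a)]=d[a]+B-E,\]
where $E$ is the effective divisor defined by the ideal $(F_0(a_0,a_1),F_1(a_0,a_1))$. This ideal contains $\Res(F_0,F_1)a_i^{2d-1}$ for $i=0,1$, and so contains the resultant. Hence $0\leq E\leq 2dB$, and $[f(a)]-d[a]$ lies between $-2dB$ and $2dB$. The lemma follows from a telescoping sum.
\end{proof}

Now consider the nef classes
\[A_N=d^{-N}\sum_{i=1}^r[f^N(c_i)]+\sum_{j=1}^k[\lambda_j],\]
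and set
\[V(W)=\liminf_{N\to\infty}A_N^q,\]
with $V(W)=1$ when $W$ is a point. By Lemma~\ref{lem:cs}, all of the $A_N$ are bounded above by one multiple of $H$, so that
\begin{equation}\label{eq:mixed}
A_N^{q-1}\cdot H=O(1)
\end{equation}
uniformly in $N$.

\begin{lemma}\label{lem:siu}
If $V(W)>0$, then there are a dense open $U\subseteq W$ and a constant $C$ such that all $w\in U(\Qbar)$ satisfy
\begin{equation}\label{eq:good}
h_{\M_d}(f_w)\leq C\left(\sum_{i=1}^r\hat h_{f_w}(c_i(w))+h(\bl(w))+1\right).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $q\geq 1$. Siu's criterion~\cite[Theorem~2.2.15]{laz} states that a difference $A-B$ of nef classes is big if $A^q>qA^{q-1}\cdot B$. By~\eqref{eq:mixed}, there is therefore a rational $\delta>0$ such that $A_N-\delta H$ is big for all large $N$. The height attached to an effective divisor is bounded below off its support, so on a dense open set depending on $N$ we have
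\[d^{-N}\sum_{i=1}^r h\bigl(f_w^N(c_i(w))\bigr)+h(\bl(w))\geq \delta h_W(w)-O_N(1).\]
Since $W\to\Hom_d$ and $W\to\M_d$ are morphisms, both $h_{\Hom_d}(f_w)$ and $h_{\M_d}(f_w)$ are $O(h_W(w)+1)$. We also have $|\hat h_f-h|=O(h_{\Hom_d}(f)+1)$ by~\cite[Theorem~3.1]{cs}. The first term above thus differs from $\sum\hat h_{f_w}(c_i(w))$ by at most $C'd^{-N}(h_W(w)+1)$, with $C'$ independent of $N$. It remains to fix a large $N$ with $C'd^{-N}\leq\delta/2$.
\end{proof}

The next lemma is the inductive step.

\begin{lemma}\label{lem:key}
Suppose that $c_1$ is not preperiodic on $W$, but is periodic on an irreducible closed subvariety $D$ of codimension one. If $V(D)>0$, then $V(W)>0$.
\end{lemma}

\begin{proof}
Say that $f^p(c_1)=c_1$ on $D$, and put $z_j=f^{pj}(c_1)$. Fix $j\geq 1$ and $N\geq p(j+1)$. Take a model to which $z_j$, $z_{j+1}$, and the maps defining $A_N$ extend, and a prime divisor $\widetilde D$ on it which dominates $D$. Let $\mathcal O$ be the discrete valuation ring of $\widetilde D$, with maximal ideal $\mathfrak m$.

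The generic point of $\widetilde D$ lies over $W$, so $f$ has good reduction over $\mathcal O$. After a change of coordinate in $\operatorname{PGL}_2(\mathcal O)$ we may assume $c_1=0$. Since $0$ is critical for $f^p$, and fixed modulo $\mathfrak m$, we have
\[f^p(z)=b_0+b_2z^2+b_3z^3+\cdots\in\mathcal O[[z]],\qquad b_0\in\mathfrak m.\]
So $f^p$ preserves $\mathfrak m$, and $f^p(y)-f^p(z)\in(y-z)\mathfrak m$ for $y,z\in\mathfrak m$. By induction, $z_{j+1}-z_j\in\mathfrak m^{j+1}$. This difference is nonzero, because $c_1$ is not preperiodic on $W$. Pulling back the diagonal of $\PP^1\times\PP^1$ by $(z_j,z_{j+1})$, and then applying Lemma~\ref{lem:cs} to $z_j$ and $z_{j+1}$, we find that
\[j\widetilde D\leq[z_j]+[z_{j+1}]\leq 2d^{p(j+1)}A_N+2CH.\]
Intersect this with $A_N^{q-1}$. The map $\widetilde D\dashrightarrow D$ is generically finite, so $A_N^{q-1}\cdot\widetilde D$ is a positive integer multiple of the top self-intersection of the class $A_N$ belonging to the family $D$. Letting $N\to\infty$ and using~\eqref{eq:mixed}, we obtain
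\[jV(D)\leq 2d^{p(j+1)}V(W)+C',\]
where $C'$ does not depend on $j$. Any $j>C'/V(D)$ now gives $V(W)>0$.
\end{proof}

To apply this we need a supply of divisors.

\begin{lemma}\label{lem:divisor}
Suppose that $\dim W>\dim\overline{\bl(W)}$, and that $c_1$ is not preperiodic on $W$. Then $c_1$ is periodic on some irreducible closed $D\subseteq W$ of codimension one with $\overline{\bl(D)}=\overline{\bl(W)}$.
\end{lemma}

\begin{proof}
Choose $w\in W(\CC)$ lying in no proper closed subset defined over $\Qbar$. The fibre of $\bl$ through $w$ contains an irreducible complex curve through $w$. Let $\Gamma$ be its normalization. The family over $\Gamma$ is not isotrivial, and $c_1$ is not preperiodic on it. Under these two hypotheses, a theorem of Dujardin and Favre~\cite[Theorem~2.5]{df} provides a $t_0\in\Gamma$ near which the functions $t\mapsto f_t^N(c_1(t))$, $N\geq 1$, do not form a normal family.

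We claim that $c_1(t)$ is periodic for some $t\in\Gamma$. If $t_0$ is not such a parameter, choose $y_1$ and $y_2$ with $f_{t_0}(y_2)=y_1$ and $f_{t_0}(y_1)=c_1(t_0)$. The three points $c_1(t_0)$, $y_1$, $y_2$ are distinct. On a finite branched cover of a small disk about $t_0$, they extend to holomorphic functions with disjoint graphs which satisfy the same relations. By Montel's Theorem, some $f_t^N(c_1(t))$ is equal to one of $c_1(t)$, $y_1(t)$, $y_2(t)$, which proves the claim.

Let $p$ be the period of $c_1(t)$, and let $D$ be an irreducible component of the locus $f^p(c_1)=c_1$ in $W$ containing the image of $t$. This locus is a proper subset, defined over $\Qbar$ and locally given by one equation, so $D$ has codimension one. Finally, $\bl(D)$ contains $\bl(w)$, which is generic in $\overline{\bl(W)}$ over $\Qbar$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Every marked family $W$ has a dense open subset $U$ with one of the following properties.
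\begin{enumerate}
\item[(a)] An inequality~\eqref{eq:good} holds on $U(\Qbar)$.
\item[(b)] For each $w\in U(\Qbar)$ there is an irreducible curve in $W$ on which $\bl$ has the constant value $\bl(w)$, and on which $c_1,\dots,c_r$ are all preperiodic.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:siu} we may assume that $V(W)=0$. Let $Y=\overline{\bl(W)}$, and let $W'\subseteq W$ be an irreducible closed subvariety of least dimension such that $V(W')=0$ and $\overline{\bl(W')}=Y$.

If $\bl$ were generically finite on $W'$, then $V(W')$ would be at least the top self-intersection of $\sum[\lambda_j]$, which would be positive. So $\dim W'>\dim Y$. If some $c_i$ were not preperiodic on $W'$, then Lemmas~\ref{lem:divisor} and~\ref{lem:key} would give a divisor in $W'$ contradicting minimality. So all of the $c_i$ are preperiodic on $W'$, and every non-empty fibre of $W'\to Y$ contains a curve. Property (b) holds when $U$ is the preimage of a dense open subset of $Y$ contained in $\bl(W')$.
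\end{proof}

\section{Heights on $\Per_\bn(\bl)$}\label{sec:heights}

We now cover the maps in Theorem~\ref{th:main} by finitely many marked families. Let
\[Z\subseteq\Hom_d\times(\PP^1)^{2d-2}\times(\PP^1)^k\]
be the locally closed set of tuples $(f,c_1,\dots,c_{2d-2},x_1,\dots,x_k)$ such that
\begin{itemize}
\item $f^4$ fixes $0$, $1$, and $\infty$;
\item the $c_i$ are the critical points of $f$, listed with multiplicity;
\item the $x_j$ lie in distinct cycles, with exact periods $n_j$ and nonzero multipliers.
\end{itemize}
The multipliers define a morphism $\bl:Z\to\Gm^k$. The first condition ensures that $Z\to\M_d$ has finite fibres. It excludes no conjugacy class, since every rational function of degree at least two has a cycle of exact period four~\cite{baker}.

For $0\leq r\leq 2d-2$, let $Z_r\subseteq Z$ be the subset on which $f$ is not Latt\`es and the list $c_{r+1},\dots,c_{2d-2}$ has at most $k$ distinct entries. The Latt\`es locus is a finite union of curves, so $Z_r$ is constructible. Every non-Latt\`es class in $\Per_\bn(\bl)$ is represented by a point of some $Z_r$, lying over $\bl$, at which
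\begin{equation}\label{eq:represent}
\hcrit^{(k)}(f)=\sum_{i=1}^r\hat h_f(c_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For the upper bound, we have $\hcrit=O(h_{\M_d}+1)$ by~\cite[Theorem~6.31]{barbados}. The same bound holds for $h(\lambda_j)$, since $\lambda_j$ is a root of a monic polynomial whose coefficients are regular functions on $\M_d$.

For the lower bound, write each $Z_r$ as a finite union of irreducible locally closed subvarieties, and view these as marked families using only $c_1,\dots,c_r$. By Lemma~\ref{lem:dichotomy} and induction on dimension, $Z_r$ is a finite union of locally closed pieces of two kinds. On a piece of the first kind, an inequality~\eqref{eq:good} holds. On a piece of the second kind, every value of $\bl$ is exceptional. Indeed, the curve in Lemma~\ref{lem:dichotomy}(b) lies in $Z_r$, so it carries a non-isotrivial family of non-Latt\`es maps with at most $k$ critical points of infinite orbit.

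Let $E$ be the union, over all $r$, of the images under $\bl$ of the pieces of the second kind. This is a constructible set of exceptional points. If $\bl\notin E$, then the point in~\eqref{eq:represent} lies in one of the finitely many pieces of the first kind, and we obtain the lower bound in (i) with a constant independent of $\bl$. That bound shows in turn that $\bl$ is not exceptional. So $E$ is exactly the exceptional set, and (i) is proved.

If $k=0$, then $E$ is empty by Thurston's rigidity theorem~\cite{dh, mcmullen}, which says that a non-isotrivial family of post-critically finite maps is Latt\`es. Now let $k\geq 1$, let $\bl$ be exceptional, and take a family witnessing this. After a base change we may mark its critical points. If one of them is not preperiodic, then it becomes periodic at some parameter, by Lemma~\ref{lem:divisor}. In any case, $\Per_\bn(\bl)$ contains a map with at most $k-1$ critical points of infinite orbit. By Epstein's form of the Fatou--Shishikura inequality~\cite[Theorem~1]{epstein}, the number of cycles with multiplier in $0<|\lambda|\leq 1$ is at most the number of infinite tails of critical orbits. Hence $|\lambda_j|>1$ for some $j$.

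Finally, a Zariski dense constructible set contains a dense open set, and so contains algebraic points of the unit polydisk. Therefore $E$ is not dense.
\end{proof}

Corollary~\ref{cor:parabolic} follows by applying the theorem to the finitely many $\bn$ with entries at most $n$, since all cycles of a Latt\`es map are repelling.

\begin{remark}
No further critical orbit can be discarded. Let $1\leq k\leq 2d-3$, and suppose that $\Per_\bn(\bl)$ is non-empty and $|\lambda_j|\leq 1$ for all $j$. Counting equations, each component of the fibre of $Z$ over $\bl$ has dimension at least $2d-2-k$. At most $2d-3-k$ applications of Lemma~\ref{lem:divisor} produce a subvariety of positive dimension on which $c_1,\dots,c_{2d-3-k}$ are preperiodic. There $\hcrit^{(k+1)}$ vanishes, while $h_{\M_d}$ is unbounded.
\end{remark}

\begin{remark}
Fix $m\geq 0$. Along with each of the $k$ discarded points $c$, one may discard every critical point $c'$ such that $f^a(c)=f^b(c')$ for some $a,b\leq m$. The proof is the same, with $Z_r$ and the notion of exceptional point modified accordingly, because Epstein's inequality counts tails. The constants and the exceptional set then depend on $m$. For polynomials and $k=1$, Ingram~\cite{per} allows relations of unbounded length, and our argument does not recover this.
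\end{remark}

\section{Long cycles}\label{sec:long}

Let $X_1,\dots,X_k$ be the cycles in Theorem~\ref{th:long}, let $X$ be their union, and put $n=\min n_j$. Thus $\#X=N$, and $X$ contains no critical point. We will show that, at each place, essentially only one of the cycles can come very close to a given critical point. The reason is that two nearby points of $X$ remain close for many iterates, and too many close pairs would violate the product formula. Implied constants in this section depend only on $d$ and the choice of $h_{\M_d}$.

\subsection{Local estimates}
We work over $\CC$ or $\CC_p$, using the Euclidean norm on $\CC^2$ and the maximum norm on $\CC_p^2$. For $x,y\in\PP^1$ with homogeneous coordinates $P$ and $Q$, let
\[\ell(x,y)=-\log\frac{|P\wedge Q|}{\|P\|\,\|Q\|},\]
so that $e^{-\ell}$ is the chordal distance. Let $F$ be a homogeneous lift of $f$, let $|F|$ be the largest absolute value of its coefficients, and set
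\[\rho=\frac{\log|\Res F|}{d(d-1)},\qquad G(P)=\lim_{i\to\infty}\frac{\log\|F^i(P)\|}{d^i}-\frac{\rho}{2},\qquad u(x)=G(P)-\log\|P\|.\]
The function $u$ does not depend on the lift, and the Arakelov--Green's function of $f$ is
\[g(x,y)=\ell(x,y)+u(x)+u(y).\]
For a finite set $Y$ we write $g(Y,y)=\sum_{x\in Y}g(x,y)$.

We use two facts from potential theory, on the Berkovich line when the field is $\CC_p$. First, $u$ is continuous, and $\int g(x,y)\,d\mu_f(y)=0$ for the canonical measure $\mu_f$ (see~\cite[\S10.2]{br} and~\cite[\S2.1]{gov}). Second, a signed measure of mass zero with continuous potential has non-negative energy~\cite[Propositions~2.6 and~4.5]{frl}. Subtracting a multiple of $\mu_f$, we deduce that
\begin{equation}\label{eq:positive}
\iint g\,d\nu\,d\nu\geq 0
\end{equation}
for every real linear combination $\nu$ of probability measures with continuous potentials.

Factor the Jacobian of $F$ as $\det DF(P)=\prod_{i=1}^{2d-2}(P\wedge C_i)$, and put
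\[L=\sum_{i=1}^{2d-2}G(C_i)-(d-1)\rho-\log|d|.\]
The following identity is the computation behind DeMarco's formula for the Lyapunov exponent~\cite{demarco}.

\begin{lemma}\label{lem:multiplier}
For each $j$, we have $\sum_{c}m_c\,g(X_j,c)=n_jL-\log|\lambda_j|$.
\end{lemma}

\begin{proof}
By Euler's identity, the chordal derivative of $f$ is
\[f^\#(x)=\frac{|\det DF(P)|\,\|P\|^2}{|d|\,\|F(P)\|^2}.\]
Since $G(F(P))=dG(P)+(d-1)\rho/2$, this gives
\[\log f^\#(x)=L-\sum_c m_c\,g(x,c)+2u(f(x))-2u(x).\]
Now sum over $x\in X_j$.
\end{proof}

Our error terms are measured by
\[\Lambda=2\log\frac{|F|^{2d}}{|\Res F|}+\kappa.\]
Over $\CC_p$, the number $\kappa>0$ is arbitrary. Over $\CC$ it is a sufficiently large constant depending on $d$, and in particular $\Lambda\geq\log(3d)$.

\begin{lemma}\label{lem:continuity}
We have $u=O(\Lambda)$ and $\ell(f(x),f(y))\geq\ell(x,y)-\Lambda$. If $s\geq 0$ is an integer and $\ell(x,y)\geq(2s+1)\Lambda$, then $|u(x)-u(y)|\leq 3\Lambda d^{-s}$.
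\end{lemma}

\begin{proof}
Scale so that $|F|=1$. Over $\CC_p$, unit vectors $P$ and $Q$ satisfy
\begin{gather*}
|\Res F|\leq\|F(P)\|\leq 1,\qquad |F(P)\wedge F(Q)|\leq|P\wedge Q|,\\
\|F(P)-F(Q)\|\leq\|P-Q\|,
\end{gather*}
and unit representatives of $x$ and $y$ can be chosen with $\|P-Q\|\leq|P\wedge Q|$. Over $\CC$ the same holds up to factors depending on $d$. This gives the bound on $\ell(f(x),f(y))$, and shows that $\theta(x)=\log\|F(P)\|-d\log\|P\|$ satisfies $|\theta|\leq\Lambda$. It also shows that $\theta$ is constant on disks of radius $e^{-\Lambda}$ over $\CC_p$, and is $e^\Lambda$-Lipschitz over $\CC$. In either case,
\[|\theta(x)-\theta(y)|\leq\Lambda d^{-s}\quad\text{whenever}\quad\ell(x,y)\geq(s+1)\Lambda.\]
The remaining claims follow from the series
\[u=-\frac{\rho}{2}+\sum_{i\geq 0}d^{-i-1}\theta\circ f^i,\]
using the last estimate for the terms with $i\leq s$, and $|\theta|\leq\Lambda$ for the others.
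\end{proof}

Put $T=(2\lceil\log_dN\rceil+1)\Lambda$, and write $t^+=\max\{t,0\}$. For $Y\subseteq X$ define
\[R(Y)=C_0T\cdot\#Y+\sum_{\substack{x,y\in Y\\ x\neq y}}g(x,y),\]
where $C_0$ is a sufficiently large constant depending on $d$. The next lemma uses the regularization method of Favre and Rivera-Letelier~\cite{frl}.

\begin{lemma}\label{lem:energy}
For $Y\subseteq X$ we have
\begin{equation}\label{eq:pairs}
\sum_{\substack{x,y\in Y\\ x\neq y}}(\ell(x,y)-T)^+\leq R(Y),
\end{equation}
and in particular $R(Y)\geq 0$. For any $c\notin Y$, putting $\eta=\sqrt{R(Y)T}+T$, we have
\begin{equation}\label{eq:discrepancy}
-O(\eta)\leq g(Y,c)\leq\sum_{x\in Y}(\ell(x,c)-2T)^++O(\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau\in\{T,3T\}$. Over $\CC$, let $\sigma_x$ be the uniform probability measure on the chordal circle of radius $e^{-\tau}$ about $x$. Over $\CC_p$, let it be the point mass at the Berkovich point of the corresponding closed disk. By~\eqref{eq:positive}, the kernel
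\[g_\tau(x,y)=\iint g\,d\sigma_x\,d\sigma_y\]
is positive semi-definite.

Over $\CC_p$ we have $\iint\ell\,d\sigma_x\,d\sigma_y=\min\{\ell(x,y),\tau\}$. Over $\CC$, a rotation and Jensen's formula give
\[\int\ell(\,\cdot\,,y)\,d\sigma_x=\min\{\ell(x,y),\tau\}+O(e^{-2\tau}).\]
Up to the same error, the double integral is then at most $\min\{\ell(x,y),\tau\}$. Equality holds if the distance from $x$ to $y$ is at least $2e^{-\tau}$, and otherwise the double integral is at least $\tau-\log 3$. Also, $u$ differs from $u(x)$ by at most $3\Lambda/N$ on the support of $\sigma_x$, by Lemma~\ref{lem:continuity}. So in all cases $g_\tau(x,x)=O(T)$, and for $x\neq y$ we have
\begin{multline}\label{eq:regularize}
(\ell(x,y)-\tau)^+-O(\Lambda/N)\leq g(x,y)-g_\tau(x,y)\\
\leq(\ell(x,y)-\tau+\Lambda)^++O(\Lambda/N).
\end{multline}
Summing the first of these inequalities over pairs, and taking $C_0$ large, gives
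\[\sum_{x,y\in Y}g_\tau(x,y)+\sum_{x\neq y}(\ell(x,y)-\tau)^+\leq R(Y).\]
Both sums are non-negative, so the choice $\tau=T$ proves~\eqref{eq:pairs}. For $\tau=3T$, the Cauchy--Schwarz inequality gives
\[\Bigl|\sum_{x\in Y}g_\tau(x,c)\Bigr|^2\leq R(Y)\,g_\tau(c,c)=O(R(Y)T),\]
and~\eqref{eq:discrepancy} follows from~\eqref{eq:regularize}, since $\Lambda\leq T$.
\end{proof}

We can now prove the local form of Theorem~\ref{th:long}. Let
\[R=R(X)+\sum_{j=1}^kR(X_j),\qquad \mathcal E=N^{-1/4}R+N^{3/4}T.\]

\begin{lemma}\label{lem:local}
If $n\geq\sqrt N$, then every critical point $c$ satisfies
\[m_c\sum_{j=1}^k\frac{g(X_j,c)}{n_j}\leq L+\sum_{j=1}^k\frac{\log^+|\lambda_j^{-1}|}{n_j}+O\left(\frac{k\mathcal E}{n}\right).\]
\end{lemma}

\begin{proof}
List the points of $X$ as $x_1,\dots,x_N$ in order of increasing distance from $c$, and put $s_i=(\ell(x_i,c)-2T)^+$. We first show that
\begin{equation}\label{eq:allbutone}
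\sum_{i\geq 2}s_i=O(\mathcal E).
\end{equation}
If $i'<i$ and $s_i>0$, then the triangle inequality gives $\ell(x_{i'},x_i)\geq\ell(x_i,c)-\Lambda$, and hence $\ell(x_{i'},x_i)-T\geq s_i$. By~\eqref{eq:pairs},
\begin{equation}\label{eq:tail}
\sum_{i\geq 2}(i-1)s_i\leq R.
\end{equation}
We may suppose that $s_2>0$. Let $M=\lceil\sqrt N\rceil\leq n$. The ordered pairs $(f^a(x_1),f^a(x_2))$ with $0\leq a<M$ are distinct, and each has distinct entries because $f$ permutes $X$. By Lemma~\ref{lem:continuity}, each contributes at least $s_2-M\Lambda$ to~\eqref{eq:pairs}. Therefore
\[s_2\leq R/M+M\Lambda.\]
Put $J=\lceil N^{1/4}\rceil$. Using this bound for $i\leq J$, and~\eqref{eq:tail} for $i>J$, we obtain
\[\sum_{i\geq 2}s_i\leq J(R/M+M\Lambda)+R/J=O(\mathcal E),\]
which is~\eqref{eq:allbutone}.

When $Y=X_j$, the quantity $\eta$ in Lemma~\ref{lem:energy} is $O(\mathcal E)$. So if $x_1\notin X_j$, then~\eqref{eq:discrepancy} and~\eqref{eq:allbutone} give $g(X_j,c)\leq O(\mathcal E)$. For the one cycle $X_j$ containing $x_1$, we apply Lemma~\ref{lem:multiplier}, with the lower bound in~\eqref{eq:discrepancy} at every other critical point, to get
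\[m_c\,g(X_j,c)\leq n_jL+\log^+|\lambda_j^{-1}|+O(\mathcal E).\]
Divide each estimate by the corresponding period and add.
\end{proof}

\subsection{Global estimates}
Let $K$ be a number field over which $F$, the vectors $C_i$, and the points of $X$ are defined. We attach a subscript $v$ to the local quantities above, and weight all sums over places by $[K_v:\QQ_v]/[K:\QQ]$. By the product formula,
\begin{equation}\label{eq:sums}
\sum_v g_v(x,y)=\hat h_f(x)+\hat h_f(y)\quad(x\neq y),\qquad \sum_vL_v=\hcrit(f).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:long}]
If $n<\sqrt N$, then the claim follows from the upper bound $m_c\hat h_f(c)=O(h_{\M_d}(f)+1)$, so assume $n\geq\sqrt N$. By a lemma of Silverman~\cite[p.~103]{barbados}, we may replace $f$ by a conjugate with $h_{\Hom_d}(f)=O(h_{\M_d}(f)+1)$.

Let $S$ be a finite set of places, containing the archimedean ones, outside of which $|F|_v=|\Res F|_v=1$, $L_v=0$, and $g_v$ vanishes on all pairs of distinct points of $X\cup\Crit(f)$. Taking $\kappa$ small enough at the finite places in $S$, we have
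\[\sum_{v\in S}\Lambda_v\leq 4d\,h_{\Hom_d}(f)+O(1).\]
Periodic points have canonical height zero, so~\eqref{eq:sums} gives
\[\sum_{v\in S}R_v=2C_0N\sum_{v\in S}T_v,\]
and consequently
\[\sum_{v\in S}\mathcal E_v=O\left(N^{3/4}\log(2N)\,(h_{\M_d}(f)+1)\right).\]
Now sum Lemma~\ref{lem:local} over $v\in S$. By~\eqref{eq:sums}, the left side becomes $k\,m_c\hat h_f(c)$, and $L_v$ sums to $\hcrit(f)$. Since $h(\lambda_j^{-1})=h(\lambda_j)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Here $N\leq 2(2d-1)n$. Applying Theorem~\ref{th:long} to each of the at most $k-1$ discarded critical points gives
\[\hcrit^{(k-1)}(f)\geq\frac{1}{k}\hcrit(f)-\frac{h(\bl)}{n}-O\left(\frac{\log(2n)}{n^{1/4}}\bigl(h_{\M_d}(f)+1\bigr)\right).\]
By~\eqref{eq:ingram}, the first term absorbs the error, up to an additive constant, once $n\geq n_0(d)$. There are only finitely many $\bn$ with $n<n_0$. For these, when $|\lambda_j|\leq 1$ for all $j$, the claim follows from Theorem~\ref{th:main} and the inequality $\hcrit^{(k)}\leq\hcrit^{(k-1)}$.
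\end{proof}

\section{Newton's method}\label{sec:newton}

It remains to exhibit an exceptional multiplier.

\begin{proof}[Proof of Theorem~\ref{th:conj}]
A constructible subset of $\Gm$ which is not dense is finite, and the set of exceptional multipliers is stable under Galois conjugation. So the first assertion follows from Theorem~\ref{th:main}.

For the second, let $d\geq 3$ and consider
\[P_t(z)=z^d+tz^{d-1}+z,\qquad f_t(z)=z-\frac{P_t(z)}{P_t'(z)}.\]
We omit the finitely many $t$ for which $P_t$ has a repeated root. Then $f_t$ has degree $d$, and its fixed points are the roots of $P_t$, which are super-attracting, together with $\infty$, which has multiplier $d/(d-1)$. In particular, $f_t$ is not Latt\`es. The critical divisor of $f_t$ is the divisor of zeros of
\[P_t(z)P_t''(z)=(d-1)P_t(z)\,z^{d-3}\bigl(dz+(d-2)t\bigr).\]
Since $P_t(0)=0$, at least $2d-3$ of the $2d-2$ critical points, counted with multiplicity, are fixed. Hence $\hcrit^{(1)}(f_t)=0$ under either convention.

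A conjugacy between $f_s$ and $f_t$ must fix $\infty$ and carry the roots of one polynomial to those of the other. It therefore gives $P_s(z)=\alpha^{-d}P_t(\alpha z+\beta)$, where $P_t(\beta)=0$ and $\alpha^{d-1}=P_t'(\beta)$. For each $t$ this leaves finitely many $s$. So the $f_t$ with $t\in\ZZ$ give infinitely many points of $\M_d(\QQ)$, and by Northcott's Theorem their heights are unbounded.
\end{proof}

\end{document}
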